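\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\St}{\Lambda\text{-}\underline{\mathrm{Mod}}}
\newcommand{\Cost}{\Lambda\text{-}\overline{\mathrm{Mod}}}
\newcommand{\ul}{\underline}

\begin{document}
\title{Rings whose stable category is abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

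\begin{abstract}
All rings with an abelian (projectively) stable module category are determined. They are the artinian serial rings over which the radical of each indecomposable projective is projective or simple. The answer is the same for right modules and for the injectively stable category. Previously, such a classification was available for left hereditary rings. We also characterize, among all rings, those whose stable category has kernels, is (co)complete, or is normal.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All rings in this paper are associative and unital, and modules are left modules unless we say otherwise. The stable category $\St$ of a ring $\Lambda$, which goes back to Eckmann and Hilton, is obtained from the category of all $\Lambda$-modules by killing the homomorphisms that factor through projectives. Martsinkovsky and Zangurashvili~\cite{MZ} asked when this category is abelian, and settled the question for left hereditary rings. For such a ring it is necessary and sufficient that the injective envelope of ${}_\Lambda\Lambda$ be projective~\cite[Theorem 9.5]{MZ}. By a theorem of Colby and Rutter~\cite{CR}, this means that $\Lambda$ is a finite product of complete blocked triangular matrix rings over division rings. The basic example is the path algebra $kA_n$ of a linearly oriented quiver, whose stable category is the category of $kA_{n-1}$-modules.

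There are examples beyond the hereditary ones. Over $k[x]/(x^2)$, which has infinite global dimension, the stable category is that of $k$-vector spaces. For a less degenerate example, take the quiver
\[
1\longrightarrow 2\longrightarrow 3\longrightarrow 4\longrightarrow 5
\]
and declare the path from $2$ to $4$ to be zero. The resulting algebra consists of two copies of $kA_3$, with the sink of the first glued to the source of the second. It has six non-projective indecomposables, and its stable category is the module category of $kA_2\times kA_2$. One can glue any number of linear quivers in this way, and one can also close the chain into a cycle.

We shall prove that these examples show the general pattern. Our main result, Theorem~\ref{main}, has no hypothesis on the ring. It says that \emph{$\St$ is abelian if and only if $\Lambda$ is an artinian serial ring and the radical of each indecomposable projective module is projective or simple}. Equivalently, the injective envelope of ${}_\Lambda\Lambda$ is projective and each left ideal is a direct sum of a projective module and a semisimple one. In that case $\St$ is the module category of $\Lambda/\soc({}_\Lambda\Lambda)$. Moreover, the stable category is abelian as soon as it has kernels and is balanced, and the class of rings does not change if left is replaced by right, or projectives by injectives.

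The later work on the question known to us stays within hereditary rings. Zangurashvili studied cokernels in their stable categories~\cite{Z1} and found further descriptions of the rings in the theorem above~\cite{Z2,Z3}. Two earlier sources are also close to our subject. Nicol\'as and Saor\'{\i}n~\cite{NS} gave a diagrammatic criterion for a stable category to be balanced. Auslander and Reiten~\cite{AR} proved that an artin algebra is stably equivalent to a hereditary one exactly when each indecomposable submodule of a projective is projective or simple, and each non-projective simple submodule of a projective is a quotient of an injective. Our criterion for kernels is modeled on their conditions. The use of the ideal $Z$ below comes from their paper, and the gluing points in the examples are the nodes of Mart\'{\i}nez-Villa~\cite{MV}. In our setting there is no duality, there need be no almost split sequences, and all finiteness properties of the ring have to be extracted from the stable category.

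Here is the plan of the paper. Section~\ref{Notation} fixes notation and collects elementary facts.

Section~\ref{Kernels} describes all rings whose stable category has kernels (Theorem~\ref{kernels}).

In Section~\ref{Products}, we solve the (co)completeness problem of~\cite{MZ}. Completeness, cocompleteness, and the existence of cokernels are all equivalent, and they hold exactly when kernels exist and the ring is left perfect (Theorem~\ref{complete}). Even for hereditary rings, this removes a hypothesis from~\cite[Theorem 5.3]{Z1}.

Section~\ref{Bimorphisms} shows that if the stable category has kernels and is balanced, then the injective envelope of the ring is projective. This eliminates a chain condition from two results of~\cite{MZ}.

In Section~\ref{Normal}, we characterize the rings whose stable category is normal, extending~\cite[Theorem 7.4]{MZ} to all rings.

Section~\ref{Main} contains the main theorem and its specializations to commutative rings and to quiver algebras.

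For background on rings and modules we refer to~\cite{AF} and~\cite{L}, and for categories to~\cite{M}.

\section{Notation and preliminaries}\label{Notation}

\textbf{Blanket assumptions}. The ring $\Lambda$ is arbitrary unless stated otherwise. Its Jacobson radical is denoted by $J$, and the injective envelope of a module $M$ by $E(M)$. Limits and colimits are small.
\medskip

We write $f\sim g$ if $f-g$ factors through a projective, and $\ul f$ for the class of $f$ in $\St$. The quotient of $\Lambda\Mod$ by the maps factoring through injectives is denoted by $\Cost$. A \texttt{syzygy} is a module isomorphic to a submodule of a projective. A morphism $f$ in a category is \texttt{regular} if $fsf=f$ for some $s$. A \texttt{weak kernel} is defined as a kernel is, but without uniqueness of factorizations. Thus a weak kernel which is a monomorphism is a kernel.

Direct sums are coproducts in $\St$~\cite[Proposition 3.5]{MZ}. After adding a projective summand to its domain, any morphism of $\St$ is represented by an epimorphism. The next lemma is standard; cf.~\cite[Section 4]{MZ}.

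\begin{lemma}\label{basic}
Let $0\to K\overset{i}{\to}A\overset{p}{\to}B\to0$ be exact.
\begin{enumerate}
\item[(a)] If $x\sim py$, then $x=py'$ for some $y'\sim y$. In particular, if $\ul p$ is a split epimorphism, then so is $p$.
\item[(b)] $\ul i$ is a weak kernel of $\ul p$. In particular, $\ul p$ is a monomorphism if and only if $i\sim0$.
\item[(c)] Let $0\to T\to F\to B\to0$ be exact with $F$ projective, and let $\delta:T\to K$ be induced by a lifting $F\to A$. Then $\ul\delta$ is a weak kernel of $\ul i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), factor $x-py$ through a projective and lift the second factor over $p$. For (b), apply (a) with $x=0$. For (c), apply (b) to the exact sequence $0\to T\to K\oplus F\to A\to0$.
\end{proof}

\begin{lemma}\label{regular}
If $\St$ has kernels, then each of its morphisms whose domain is a syzygy is regular.
\end{lemma}

\begin{proof}
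Let $\delta:T\to K$, where $T\subset F$ and $F$ is projective. Pushing out along $\delta$ gives an exact sequence $0\to K\overset{i}{\to}A\overset{p}{\to}F/T\to0$, and $\ul\delta$ is a weak kernel of $\ul i$ by Lemma~\ref{basic}(c). Let $k$ be a kernel of $\ul p$. Then $\ul i=kr$ and $k=\ul i\,t$ for some morphisms $r$ and $t$. Since $\ul i(1-tr)=0$, we have $1-tr=\ul\delta\, s$ for some $s$. Since $kr\ul\delta=0$, we have $r\ul\delta=0$. Hence $\ul\delta\, s\,\ul\delta=\ul\delta$.
\end{proof}

Both lemmas hold, with the same proofs, in any abelian category with enough projectives. Their duals therefore apply to $\Cost$.

A module is \texttt{singular} if each of its elements has an essential annihilator. Quotients by essential submodules are singular, and so are non-projective simple modules. A homomorphism from a projective module to a singular one has an essential kernel: for a free module, the kernel contains a direct sum of essential left ideals, one in each coordinate, and the general case follows by passing to a summand. In particular, a singular projective module is zero.

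Let $Z$ be the sum of all non-projective minimal left ideals of $\Lambda$. It is a two-sided ideal. A non-projective minimal left ideal has square zero, so $Z\subset J$. Hence $Z$ annihilates all semisimple modules.

\begin{definition}
A module is \texttt{$Z$-semisimple} if it is a direct sum of modules isomorphic to non-projective minimal left ideals. The largest $Z$-semisimple submodule of $A$ is denoted by $z(A)$, and $A$ is \texttt{reduced} if $z(A)=ZA$. A \texttt{PS-module} is a direct sum of a projective module and a $Z$-semisimple module.
\end{definition}

A $Z$-semisimple module is a singular syzygy. A syzygy which is a direct sum of a projective and a semisimple module is a PS-module. We always have $ZA\subset z(A)$, and projective modules are reduced.

\begin{lemma}\label{null}
Let $f:S\to A$ be a homomorphism with $S$ a $Z$-semisimple module. Then $f\sim0$ if and only if $f(S)\subset ZA$. In particular, any homomorphism from a PS-module to a reduced module factors through a projective.
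\end{lemma}

\begin{proof}
The image of $S$ in a projective $F$ lies in $z(F)=ZF$, which proves necessity. Conversely, an epimorphism $F\to A$ with $F$ projective induces an epimorphism $ZF\to ZA$, and this splits because $ZF$ is semisimple.
\end{proof}

\section{Kernels in the stable category}\label{Kernels}

We shall work with the following two conditions on $\Lambda$.
\begin{itemize}
\item[(H)] Every left ideal is a direct sum of a projective module and a semisimple module.
\item[(I)] Every direct sum of copies of ${}_\Lambda Z$ is injective as a $\Lambda/Z$-module.
\end{itemize}

\begin{lemma}\label{split}
Condition \textup{(I)} holds if and only if, in any module $A$, each $Z$-semisimple submodule $U$ with $U\cap ZA=0$ is a direct summand. In that case, any module is a direct sum of a $Z$-semisimple module and a reduced module.
\end{lemma}

\begin{proof}
Condition (I) says that all $Z$-semisimple modules are injective over $\Lambda/Z$. If it holds, then $U\to A/ZA$ is a split monomorphism, and hence so is $U\to A$. For the converse, let $A$ run through the $\Lambda/Z$-modules containing $U$. For the last assertion, write $z(A)=U\oplus ZA$ and $A=U\oplus A_1$. Then $ZA=ZA_1$, and therefore $z(A_1)=z(A)\cap A_1=ZA_1$.
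\end{proof}

The next proof adapts Kaplansky's argument for hereditary rings.

\begin{lemma}\label{kaplansky}
If \textup{(H)} holds, then any syzygy is a direct summand of a PS-module.
\end{lemma}

\begin{proof}
Let $T$ be a submodule of a free module $F$ with a well-ordered basis $(b_\alpha)$. As $ZF$ is semisimple, $T$ is a direct summand of $T+ZF$, so we may assume that $T\supset ZF$. Let $T_\alpha$ consist of the elements of $T$ supported on the indices $\le\alpha$, and let $L_\alpha$ be the left ideal of their $\alpha$-th coordinates. Write $L_\alpha=P_\alpha\oplus S_\alpha$ with $P_\alpha$ projective and $S_\alpha\subset Z$, and lift $P_\alpha$ isomorphically to $P'_\alpha\subset T_\alpha$. Looking at the largest index, we see that the sum $P$ of the $P'_\alpha$ is direct. Thus $P$ is projective.

Any element of $T_\alpha$ is congruent, modulo $P'_\alpha+Zb_\alpha$, to an element of $T$ supported on the indices $<\alpha$. By induction, $T=P+ZF$. Hence $T=P\oplus S$, where $S$ is a complement of $P\cap ZF$ in $ZF$.
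\end{proof}

\begin{lemma}\label{image}
Assume \textup{(H)} and \textup{(I)}. If $T$ is a syzygy and $\delta:T\to K$ is a homomorphism, then there is a decomposition $K=U\oplus K_1$ such that $\delta$ and the inclusion $U\to K$ factor through each other in $\St$.
\end{lemma}

\begin{proof}
By Lemma~\ref{kaplansky}, $T$ is a retract in $\St$ of a $Z$-semisimple module. So we may assume that $T$ is $Z$-semisimple. Write $\delta(T)=U\oplus(\delta(T)\cap ZK)$. By Lemma~\ref{null}, $\delta$ is equivalent to its first component, which is a split epimorphism onto $U$. By Lemma~\ref{split}, $U$ is a direct summand of $K$.
\end{proof}

The key step in the opposite direction is to produce simple modules over a ring that is not known to have any minimal left ideals.

\begin{lemma}\label{critical}
Let $T$ be a finitely generated non-projective module such that every morphism of $\St$ with domain $T$ is regular. Then $T$ has a non-projective simple direct summand.
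\end{lemma}

\begin{proof}
Call $f:T\to A$ \emph{critical} if $f\not\sim0$, but its composition with $A\to A/A'$ is $\sim0$ for each nonzero submodule $A'$. By Lemma~\ref{basic}(b), that composition is $\sim0$ if and only if $f$ is equivalent to a map with image in $A'$. We make four observations.
\smallskip

(i) \emph{Critical maps exist.} Consider the submodules $T'\subset T$ such that $1_T$ is not equivalent to a map with image in $T'$. The zero submodule is one of them. Since $T$ is finitely generated, Zorn's lemma gives a maximal one. For it, $T\to T/T'$ is critical.
\smallskip

(ii) \emph{If $f:T\to A$ is critical and $uf\not\sim0$, then $u$ is a monomorphism.} This is clear from the definition.
\smallskip

(iii) \emph{The codomain of a critical map embeds in $T$.} Indeed, if $fsf\sim f$, then $sf\not\sim0$, and (ii) applies to $s$.
\smallskip

(iv) \emph{Let $A$ be the union of a chain of submodules $A_\alpha$ containing $f(T)$. If each $f:T\to A_\alpha$ is critical, then so is $f:T\to A$.} If the latter map factored through a projective, it would factor through a finitely generated free module, whose image lies in some $A_\alpha$. This is impossible. Further, a nonzero $A'\subset A$ meets some $A_\alpha$ nontrivially, and $T\to A/A'$ factors through $T\to A_\alpha/(A_\alpha\cap A')$, which is $\sim0$.
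\smallskip

It follows that some critical map $f:T\to A$ does not remain critical in any proper extension of $A$. Otherwise (i) and (iv) would give strictly increasing chains of arbitrary ordinal length, contrary to (iii). For this $f$, \emph{any endomorphism $u$ of $A$ with $uf\sim f$ is an automorphism}. It is a monomorphism by (ii), and it is onto because $uf$ is critical and $A$ is maximal.

Choose $s:A\to T$ with $fsf\sim f$. Then $fs$ is an automorphism, so $A$ is isomorphic to a direct summand of $T$. It is not projective, as $f\not\sim0$. Let $A'\subset A$ be nonzero, and choose $f'\sim f$ with image in $A'$. Since $f'sf\sim fsf\sim f$, the map $f's$ is an automorphism, and so $A'=A$. Thus $A$ is simple.
\end{proof}

\begin{theorem}\label{kernels}
For any ring $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\St$ has kernels;
\item every morphism of $\St$ whose domain is a syzygy is regular;
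\item every syzygy is a PS-module, and \textup{(I)} holds;
\item \textup{(H)} and \textup{(I)} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). This is Lemma~\ref{regular}.
\smallskip

(2) $\Rightarrow$ (3). Let $j:U\to A$ be the inclusion of a $Z$-semisimple submodule with $U\cap ZA=0$. Choose $s$ with $jsj\sim j$. By Lemma~\ref{null}, the image of $j-jsj$ lies in $U\cap ZA$, so $sj=1$. Lemma~\ref{split} now gives (I).

By the same lemma, it remains to show that a reduced syzygy $T$ is projective. A non-projective simple summand $S$ of $T$ would lie in $z(T)=ZT$, and projecting onto $S$ would give $S=ZS=0$. So if $T$ is finitely generated, it is projective by Lemma~\ref{critical}. Consequently, all finitely generated syzygies are PS-modules.

In the general case, a maximal independent family of nonzero cyclic submodules of $T$ has an essential sum $T'$. This is a PS-module, so the inclusion $T'\to T$ is $\sim0$ by Lemma~\ref{null}. Let $q:T\to T/T'$ be the projection, and choose $s$ with $qsq\sim q$. As $\ul q$ is a monomorphism by Lemma~\ref{basic}(b), we have $sq\sim1_T$. The image of $s$ is singular. Each of its cyclic submodules is thus a singular PS-module, hence $Z$-semisimple. Therefore $s$ factors through the inclusion $z(T)\to T$, which is $\sim0$. So $1_T\sim0$, and $T$ is projective.
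\smallskip

(3) $\Rightarrow$ (4). Trivial.
\smallskip

(4) $\Rightarrow$ (1). It suffices to find a kernel of $\ul p$ in the setting of Lemma~\ref{basic}. By Lemmas~\ref{basic}(c) and~\ref{image}, $K=U\oplus K_1$, where the inclusion of $U$ is a weak kernel of $\ul i$. As $i|_U\sim0$, the class of $i|_{K_1}$ is a weak kernel of $\ul p$. If $x:X\to K_1$ satisfies $ix\sim0$, then $x$ is equivalent, as a map into $K$, to a map into $U$. Projecting onto $K_1$ gives $x\sim0$. Thus the class of $i|_{K_1}$ is a monomorphism, and hence a kernel.
\end{proof}

\begin{corollary}
If $Z=0$, for instance if $\Lambda$ is semiprime or left nonsingular, then $\St$ has kernels if and only if $\Lambda$ is left hereditary. \qed
\end{corollary}

\begin{proposition}\label{costable}
If $\Cost$ has cokernels, then $\St$ has kernels.
\end{proposition}

\begin{proof}
We verify condition (2) of Theorem~\ref{kernels}. Let $f:T\to A$, where $T\subset P$ and $P$ is projective. Write $A=F/K$ with $F$ projective, and let $j:A\to D=E(F)/K$ be the inclusion. By the dual of Lemma~\ref{regular}, there is $s:D\to T$ such that $g=jf-jfsjf$ factors through an injective. Then $g$ extends to $P\to D$, and the extension lifts to $P\to E(F)$. Since $g(T)\subset A$, the lifting maps $T$ into $F$. Thus $f-f(sj)f$ factors through $F$.
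\end{proof}

\section{Products and cokernels in the stable category}\label{Products}

We use Bass's theorem~\cite[Theorem 28.4]{AF}: a ring is left perfect if and only if it has the DCC on principal right ideals, and if and only if all its flat modules are projective. We also need the following form of Chase's lemma~\cite{C2}, whose short proof we recall.

\begin{lemma}\label{chase}
Let $r_1\Lambda\supset r_2\Lambda\supset\cdots$ be right ideals with intersection $R$, and let $h:\prod_{m\ge1}M_m\to G$ be a homomorphism to a free module. Then
\[
h\Bigl(r_n\prod_{m\ge n}M_m\Bigr)\subset G_0+RG
\]
for some $n$ and some finitely generated submodule $G_0\subset G$.
\end{lemma}

\begin{proof}
Suppose not. Recursively choose $n_1<n_2<\cdots$, elements $x_k\in r_{n_k}\prod_{m\ge n_k}M_m$, and coordinates $\beta_k$ of $G$ such that $h(x_k)_{\beta_k}\notin r_{n_{k+1}}\Lambda$ and $h(x_j)_{\beta_k}=0$ for $j<k$. The $\beta_k$ are distinct. The sum $x=\sum x_k$ is finite in each component, and $\sum_{j>k}x_j\in r_{n_{k+1}}\prod M_m$. Hence $h(x)_{\beta_k}\ne0$ for all $k$, which is absurd.
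\end{proof}

\begin{proposition}\label{perfect}
If $\St$ has products, then $\Lambda$ is left perfect.
\end{proposition}

\begin{proof}
Suppose there is a strictly descending chain of right ideals $r_n\Lambda$, where $r_1=1$ and $r_{n+1}=r_na_n$. Let $R$ be its intersection. Let $C$ be the direct limit of copies of $\Lambda$ along right multiplications by $a_1,a_2,\dots$, and let $c_n\in C$ be the image of $1$ from the $n$-th copy. The element $c=c_1$ equals $r_nc_n$ for each $n$. It does not belong to $RC$, since an equation $c=\sum\rho_jy_j$ with $\rho_j\in R$ would hold at some finite stage $m$ and give $r_m\in R$.

Choose an infinite cardinal $\kappa\ge|\Lambda|$ and put $X=\mathbb N\times\kappa$. An epimorphism $F\to C$ with $F$ free induces an epimorphism $\pi:F^X\to C^X$ of direct products. We claim that $\ul\pi$ is regular. Let $\Pi$ be the product of $X$ copies of $C$ in $\St$. There are morphisms $r:C^X\to\Pi$ and $t:\Pi\to C^X$ compatible with the projections, and $r\ul\pi=0$. All components of $1-tr$ vanish in $\St$, so the components of a representative lift to $F$. Hence $1-tr=\ul\pi\,\ul s$ for some $s:C^X\to F^X$, and the claim follows. Thus
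\[
\pi=\pi s\pi+gh,\qquad F^X\overset{h}{\longrightarrow}G\overset{g}{\longrightarrow}C^X,\qquad G\text{ free}.
\]

Apply Lemma~\ref{chase} to $h$, with $M_m=F^{\{m\}\times\kappa}$, to get $n$ and $G_0$. For $Y\subset\{n\}\times\kappa$, let $c_Y\in C^X$ have components $c$ on $Y$ and $0$ elsewhere. As $c_Y\in r_kC^X$ for all $k$, each component of $s(c_Y)$ lies in $\bigcap r_kF=RF$. Hence $\pi s(c_Y)\in(RC)^X$. Also, $c_Y=\pi(x)$ for some $x\in r_nM_n$. Therefore
\[
c_Y=\pi s(c_Y)+gh(x)\in g(G_0)+(RC)^X.
\]
The $2^\kappa$ elements $c_Y$ are pairwise incongruent modulo the subgroup $(RC)^X$, whereas $|G_0|\le\kappa$. This is a contradiction.
\end{proof}

\begin{lemma}\label{prodPS}
If $\Lambda$ is left perfect and $\St$ has kernels, then any direct product of projective modules is a PS-module.
\end{lemma}

\begin{proof}
By Lemma~\ref{split}, it suffices to show that a reduced submodule $M$ of a power $\Lambda^X$ is projective. Let $C\subset M$ be finitely generated. Since $C/JC$ has finite length, $C=P\oplus C'$, where $P$ is projective and $C'$ has no nonzero projective summand. By (H), the image of any map $C'\to\Lambda$ lies in $Z$. So $C'\subset Z^X$, and $JC'=0$. Thus $C'$ is semisimple, and therefore $Z$-semisimple. By Lemma~\ref{null}, the inclusion $C\to M$ factors through a projective. The same is then true of any map from a finitely presented module to $M$. So $M$ is flat by Lazard's criterion, and hence projective.
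\end{proof}

\begin{theorem}\label{complete}
For any ring $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\St$ is complete;
\item $\St$ has cokernels;
\item $\St$ is cocomplete;
\item $\Lambda$ is left perfect and satisfies \textup{(H)} and \textup{(I)}.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Freyd's theorem~\cite[V.6, Theorem 1]{M}: a complete, locally small category has an initial object, provided there is a set of objects such that every object receives a morphism from one of them.
\smallskip

(1) $\Rightarrow$ (2). Given $f:A\to B$, the category of morphisms $\ul y:B\to Y$ with $yf\sim0$ is complete. If $yf$ factors through a free module, it factors through the free summand $F$ on which the image of $A$ is supported. So $y$ factors through the submodule $Y'$ generated by the images of $B$ and $F$, and the composition $A\to B\to Y'$ is still $\sim0$. As $|Y'|\le|A|+|B|+|\Lambda|+\aleph_0$, Freyd's theorem gives an initial object, which is a cokernel of $\ul f$.
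\smallskip

(2) $\Rightarrow$ (3). The stable category always has coproducts.
\smallskip

(3) $\Rightarrow$ (1). The category of morphisms annihilated by a given $\ul f$ is cocomplete, and each of its objects maps to a weak kernel of $\ul f$. The category of cones over a family of modules is cocomplete, and each of its objects maps to the direct product. By the dual of Freyd's theorem, kernels and products exist.
\smallskip

(1) $\Rightarrow$ (4). Apply Theorem~\ref{kernels} and Proposition~\ref{perfect}.
\smallskip

(4) $\Rightarrow$ (1). Kernels exist by Theorem~\ref{kernels}. Given modules $A_i$, choose epimorphisms $F_i\to A_i$ with $F_i$ projective, and let $\pi:\prod F_i\to A=\prod A_i$ be their product. A map into $A$ has all components $\sim0$ if and only if it factors through $\pi$ in $\St$. By Lemma~\ref{prodPS}, $\prod F_i$ is a syzygy. So Lemma~\ref{image} gives $A=U\oplus A'$, where these maps are exactly the ones factoring through $U$ in $\St$. Then $A'$, with the restricted projections, is a product of the $A_i$ in $\St$.
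\end{proof}

\begin{remark}
If $\Lambda$ is left hereditary, then $Z=0$, and Lemma~\ref{prodPS} says that products of projectives are projective when $\Lambda$ is left perfect. By~\cite[Theorem 3.3]{C1}, $\Lambda$ is then right coherent. So the stable category of a left hereditary ring has cokernels if and only if the ring is left perfect and right coherent. In~\cite[Theorem 5.3]{Z1}, necessity was proved assuming that there are no nonzero projective injective modules.

In general, coherence is not necessary. The local algebra $k\oplus V$, where $V^2=0$ and $V$ is infinite-dimensional, is not coherent. It satisfies (4), because $Z=V$.
\end{remark}

\section{Bimorphisms in the stable category}\label{Bimorphisms}

A category is \texttt{balanced} if each bimorphism, i.e., each morphism that is both monic and epic, is an isomorphism. To construct bimorphisms, we first need a finiteness result. It rests on two classical theorems.
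\begin{itemize}
\item Let $B$ be the endomorphism ring of an injective module, written on the right. Then $\rad B$ consists of the maps with essential kernel, and $B/\rad B$ is left self-injective~\cite[Theorem 13.1]{L}.
\item A left hereditary, left self-injective ring is semisimple (Osofsky~\cite{O}).
\end{itemize}

\begin{lemma}\label{finite}
Assume \textup{(H)}. Then any projective direct summand $Q$ of $E(\Lambda)$ is finitely generated and is a finite direct sum of indecomposable injective modules.
\end{lemma}

\begin{proof}
The image $C$ of $\Lambda$ under a projection onto $Q$ is cyclic. It contains $\Lambda\cap Q$, so it is essential in $Q$. Embed $Q$ in a free module and project onto a finitely generated free summand containing $C$. The composition is monic on $C$, hence on $Q$, and it splits. So $Q$ is finitely generated.

If $L=P\oplus S$ is a left ideal containing $Z$, with $P$ projective and $S$ a $Z$-semisimple module, then $Z=z(L)=ZP\oplus S$ and $L/Z\simeq P/ZP$. Thus $\Lambda/Z$ is left hereditary. Also, by (H), the largest singular left ideal is $Z$, so the largest singular submodule of $Q$ is $ZQ$. Hence an endomorphism of $Q$ has essential kernel if and only if its image lies in $ZQ$. Put $B=\End Q$ and $\bar Q=Q/ZQ$. As $Q$ is projective, $\bar B=B/\rad B$ is isomorphic to $\End\bar Q$.

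Let $N$ be a left ideal of $\bar B$. The submodule $\bar QN$ of $\bar Q$ is $\Lambda/Z$-projective and is generated by $\bar Q$, so it is a summand of a direct sum of copies of $\bar Q$. Since $\bar Q$ is finitely generated and projective over $\Lambda/Z$, it follows that $N\simeq\Hom(\bar Q,\bar QN)$ is projective over $\bar B$. Thus $\bar B$ is left hereditary and left self-injective, hence semisimple. This bounds the number of nonzero orthogonal idempotents in $B$, and the lemma follows.
\end{proof}

The test for epimorphisms used in the next proof is that of~\cite[Section 4]{NS} and~\cite[Theorem 5.7]{MZ}.

\begin{lemma}\label{bimorphism}
Suppose $\St$ has kernels and is balanced. Let $P$ be a projective submodule of a module $M$. Assume that, for each $h:M\to F$ with $F$ projective, $h(P)$ is a direct sum of an injective module and a $Z$-semisimple module. Then $P$ is a direct summand of $M$.
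\end{lemma}

\begin{proof}
Let $p:M\to M/P$ be the projection. By Lemma~\ref{basic}, $\ul p$ is a monomorphism, and it suffices to show that it is an epimorphism. Suppose $gp=th$, where $h:M\to F$ and $F$ is projective. Write $h(P)=Q\oplus S$ as in the hypothesis. The component $P\to Q$ of $h|_P$ extends to $M$, as $Q$ is injective. The component $P\to S$ factors through $P/ZP$. This module embeds in $M/ZM$, since $P\cap ZM\subset z(P)=ZP$. By (I), the second component extends to $M$ as well.

We thus have $h':M\to h(P)\subset F$ that agrees with $h$ on $P$. So $h-h'=h''p$ for some $h''$. As $t$ vanishes on $h(P)$, we get $gp=th''p$. Therefore $g=th''\sim0$.
\end{proof}

\begin{theorem}\label{balanced}
If $\St$ has kernels and is balanced, then $E(\Lambda)$ is projective.
\end{theorem}

\begin{proof}
By Theorem~\ref{kernels}, all syzygies are PS-modules.
\smallskip

\emph{Step 1. If $P\ne0$ is projective, then $E(P)$ has a nonzero projective summand.} Otherwise the image of any map from $E(P)$ to a projective is $Z$-semisimple, and so is the image of $P$. Lemma~\ref{bimorphism} then gives $E(P)=P$, a contradiction.
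\smallskip

\emph{Step 2. $E(\Lambda)$ contains no infinite direct sum $L=\bigoplus Q_n$ of nonzero projective injective submodules.} Suppose it does, and let $M\subset E(\Lambda)$ be an injective envelope of $L$. Given $h:M\to F$ with $F$ projective, write
\[
h(M)=Q\oplus S,\qquad h(L)=P\oplus S',
\]
with $Q$, $P$ projective and $S$, $S'$ being $Z$-semisimple. The module $P\cap S$ is a summand of $S$, hence of $h(M)$, hence of $P$. Being projective and singular, it is zero. So $P$ embeds in $Q$. Now $Q$ is isomorphic to a summand of $E(\Lambda)$, and has finite uniform dimension by Lemma~\ref{finite}. Therefore $P$ has a finitely generated essential submodule $C$.

Identify $P$ with a direct summand of $L$, and let $\rho:L\to P$ be a retraction. A finite sum of the $Q_n$ contains $C$, and therefore contains an injective envelope $E(C)$. The map $\rho$ is the identity on $C$, so it is monic on $E(C)$. Thus $P$ has an essential injective submodule, i.e., $P$ is injective. By Lemma~\ref{bimorphism}, $L$ is a summand of $M$, and hence of $E(\Lambda)$. This contradicts Lemma~\ref{finite}, since $L$ is not finitely generated.
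\smallskip

\emph{Step 3.} By Step 2, $E(\Lambda)=Q\oplus I$, where $Q$ is projective and $I$ has no nonzero projective summand. Let $\varphi:\Lambda\to Q$ be the restriction of the projection. Write $\varphi(\Lambda)=P'\oplus S$, with $P'$ projective and $S$ a $Z$-semisimple module. Then $P=\varphi^{-1}(S)$ is a direct summand of $\Lambda$. Since $S$ is singular, $\Ker\varphi=\Lambda\cap I$ is essential in $P$. It is also essential in $I$, so $E(P)\simeq I$. By Step 1, $P=0$, and hence $I=0$.
\end{proof}

\begin{remark}
A category is balanced if all its epimorphisms are normal, or if its epimorphisms and monomorphisms form a factorization system. For the stable category of a left hereditary ring, each of these properties thus forces $E(\Lambda)$ to be projective. In~\cite[Propositions 8.14 and 8.15]{MZ}, this was shown assuming the DCC on direct summands of ${}_\Lambda\Lambda$.
\end{remark}

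\section{Normal monomorphisms in the stable category}\label{Normal}

A category is \texttt{normal} if all its monomorphisms are kernels, and \texttt{conormal} if all its epimorphisms are cokernels.

\begin{theorem}\label{normal}
For any ring $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\St$ is normal;
\item $\Cost$ is conormal;
\item any homomorphism from a projective $P$ to an injective $I$ factors as $P\to I'\to P'\to I$, with $I'$ injective and $P'$ projective;
\item the injective envelope of any projective module is projective.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (3). Embed $P$ in an injective $I'$. It suffices to find a map from $I'$ to a projective $P'$ that is monic on $P$, since any map $P\to I$ then extends to $P'$. Let $p:I'\to C=I'/P$ be the projection. The monomorphism $\ul p$ is a kernel of some $\ul f:C\to D$. Choose an epimorphism $\pi:F\to D$ with $F$ projective. By Lemma~\ref{basic}(a), $fp=\pi g$ for some $g:I'\to F$.

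Let $K$ be the pullback of $f$ and $\pi$, with projection $k:K\to C$, and let $w=(p,g):I'\to K$. Since $fk\sim0$, the morphism $\ul k$ factors through $\ul p$. By Lemma~\ref{basic}(a), $k=pu$ for some $u:K\to I'$. Then $p(1-uw)=0$, so $v=1-uw$ maps $I'$ into $P$. On $P\cap\Ker g$ the map $w$ vanishes, and so $v$ is monic there. Hence $(g,v):I'\to F\oplus P$ is monic on $P$.
\smallskip

(3) $\Rightarrow$ (1). Let $p:A\to B$ be an epimorphism with kernel $K$, such that $\ul p$ is a monomorphism. By Lemma~\ref{basic}(b), $K$ embeds in a projective $P$. Applying (3) to an embedding of $P$ in an injective, we get a monic composition $K\to I'\to P'$. Extending its first factor to $A$ yields $g:A\to P'$ that is monic on $K$. Then $(p,g):A\to B\oplus P'$ is a monomorphism of modules, so its class is a weak kernel by Lemma~\ref{basic}(b). That class is isomorphic to the monomorphism $\ul p$, which is therefore a kernel.
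\smallskip

(2) $\Leftrightarrow$ (3). The two arguments above work in any abelian category with enough projectives and enough injectives, and (3) is self-dual. Apply them to the opposite of $\Lambda\Mod$.
\smallskip

(3) $\Rightarrow$ (4). Factor the inclusion $P\to E(P)$ as in (3), and extend $P\to I'$ to $E(P)$. The composition $E(P)\to I'\to P'$ is monic on $P$, hence monic, hence split.
\smallskip

(4) $\Rightarrow$ (3). Take $I'=P'=E(P)$.
\end{proof}

\section{Main theorem}\label{Main}

In this section, a \texttt{uniserial} module is one whose submodules form a finite chain. A ring is \texttt{artinian serial} if it is a direct sum of uniserial modules both on the left and on the right. We use the following theorem of Nakayama and Fuller (\cite[Theorem 32.3]{AF}; see also~\cite{EG,F}). For a left artinian ring, these conditions are equivalent: the ring is artinian serial; each module is a direct sum of uniserial modules; the projective cover and the injective envelope of each simple module are uniserial.

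We also use that, over a left artinian ring, a module $X$ is injective if each map $JP\to X$, with $P$ an indecomposable projective, extends to $P$. Indeed, $\operatorname{Ext}^1(-,X)$ then vanishes on simple modules, and hence on cyclic ones.

\begin{definition}
An artinian serial ring is \texttt{quadratic} if, for each indecomposable projective module $P$, the radical $JP$ is projective or simple.
\end{definition}

To explain the name, fix a complete set of orthogonal primitive idempotents. An \emph{arrow} is an element of $e'Je\setminus J^2$, with $e$ and $e'$ in this set. A \emph{path} is a sequence of arrows $a_j\in e_{j-1}Je_j$, $j=1,\dots,m$.

\begin{lemma}\label{symmetric}
An artinian serial ring is quadratic if and only if $a_1\cdots a_m\ne0$ for each path in which $a_ja_{j+1}\neq0$ for all $j<m$. In particular, being quadratic is left-right symmetric.
\end{lemma}

\begin{proof}
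If $Je\ne0$, then there is an arrow $a\in e'Je$ for some $e'$. For any such arrow, right multiplication by $a$ is an epimorphism $\Lambda e'\to Je$. By induction, each nonzero $J^me$ is generated by the product of a path of length $m$.

Suppose the ring is quadratic. If $a_ja_{j+1}\ne0$, then $Je_{j+1}$ is not simple, so it is projective, and right multiplication by $a_{j+1}$ is monic on $\Lambda e_j$. By induction, $a_1\cdots a_m\ne0$.

Conversely, suppose $Je=\Lambda a$, with $a\in e'Je$, is neither projective nor simple. The kernel of $\Lambda e'\to Je$ is then $J^me'\ne0$ for some $m\ge2$. Let $a_1\cdots a_m$ generate it. In the path $a_1,\dots,a_m,a$ all products of neighbors are nonzero, but the total product is zero.
\end{proof}

\begin{proposition}\label{structure}
If $\Lambda$ satisfies \textup{(H)} and $E(\Lambda)$ is projective, then $\Lambda$ is a quadratic artinian serial ring.
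\end{proposition}

\begin{proof}
By Lemma~\ref{finite}, $E(\Lambda)=E_1\oplus\dots\oplus E_n$, where the $E_i$ are indecomposable, injective, and finitely generated projective. In particular, ${}_\Lambda\Lambda$ has uniform dimension $n$. Let $E$ be one of the $E_i$. Being a uniform submodule of a finitely generated free module, $E$ embeds in $\Lambda$. Its nonzero submodules are indecomposable, so by (H) each of them is projective or simple.
\smallskip

\emph{$E$ is uniserial.} Put $M_k=J^kE$. This is a fully invariant submodule of the injective module $E$, so restriction $\End E\to\End M_k$ is onto. Hence each nonzero $M_k$ has a local endomorphism ring. A projective module $M$ with a local endomorphism ring is a projective cover of the simple module $M/JM$~\cite[Proposition 17.19]{AF}. So, whether a nonzero $M_k$ is projective or simple, $M_{k+1}$ is its largest proper submodule. It remains to show that some $M_k$ is zero.

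If none is, then all $M_k$ are projective. An isomorphism $M_k\to M_l$ extends to an automorphism of $E$. As automorphisms preserve $M_k$, this forces $k=l$. The simple modules $M_k/M_{k+1}$ are therefore pairwise non-isomorphic, and the direct sum of the first $n+1$ of them is cyclic. Its projective cover $M_0\oplus\dots\oplus M_n$ is then a direct summand of $\Lambda$, which is impossible in uniform dimension $n$.
\smallskip

Thus $E(\Lambda)$ has finite length, and $\Lambda$ is left artinian. Let $P$ be an indecomposable projective, embedded in $\bigoplus E_i$. If its image in some $E_i$ is a nonzero projective, then $P$ embeds in that $E_i$. Otherwise $P$ is semisimple, hence simple, and again embeds in some $E_i$. So $P$ and $E(P)$ are uniserial, and $JP$ is projective or simple.
\smallskip

It remains to show that the injective envelope of $S=P/JP$ is uniserial. If $S$ embeds in $\Lambda$, the envelope is one of the $E_i$. Suppose it does not. The module $X=E(P)/JP$ is uniserial with socle $S$, and we claim that it is injective. Let $\varphi:JP'\to X$, with $P'$ an indecomposable projective. If $JP'$ is projective, then $\varphi$ lifts to $E(P)$, and the lifting extends to $P'$. If $JP'$ is simple, then $JP'\not\simeq S$, so $\varphi=0$. This proves the claim, and the Nakayama--Fuller theorem completes the proof.
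\end{proof}

\begin{proposition}\label{equivalence}
Let $\Lambda$ be a quadratic artinian serial ring, $V=\soc({}_\Lambda\Lambda)$, and $W=\soc(\Lambda_\Lambda)$. Restriction of scalars induces equivalences
\[
(\Lambda/V)\Mod\longrightarrow\St,\qquad(\Lambda/W)\Mod\longrightarrow\Cost.
\]
Moreover, $\Lambda/V$ is a left hereditary artinian serial ring.
\end{proposition}

\begin{proof}
Both functors are full. For a projective $P$ we have $VP=\soc P$, so $V$ annihilates no nonzero projective. A non-projective uniserial module is a proper quotient of a uniserial projective, so $V$ annihilates it. As all modules are direct sums of uniserials, the first functor is dense.

By induction, every submodule of an indecomposable projective is projective or simple. Consider maps $X\to\bigoplus P_\alpha\to Y$, where $X$ and $Y$ are $\Lambda/V$-modules and the $P_\alpha$ are indecomposable projectives. The image of $X$ in $P_\alpha$ is not a nonzero projective, so it lies in $\soc P_\alpha=VP_\alpha$. The second map vanishes on $VP_\alpha$. Hence the composition is zero, and the first functor is faithful.

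The indecomposable projective $\Lambda/V$-modules are the $P/\soc P$, with $P$ a non-simple indecomposable projective. The radical $JP/\soc P$ is zero if $JP$ is simple, and is $\Lambda/V$-projective if $JP$ is projective. So the artinian serial ring $\Lambda/V$ is left hereditary.
\smallskip

We turn to the second functor. Here $W=\{\lambda:\lambda J=0\}$. If $j_1,\dots,j_t$ generate $J$ as a right ideal, then $\lambda\mapsto(\lambda j_1,\dots,\lambda j_t)$ embeds $\Lambda/W$ in $\Lambda^t$. It follows that, in an injective module $I$, the elements annihilated by $W$ are exactly those of $JI$. So $W$ annihilates no nonzero injective. It does annihilate each non-injective uniserial module $U$, because $U\subset JE(U)$. Thus the functor is dense.

Next, a nonzero quotient $U$ of an indecomposable injective $I$ is simple or injective. Indeed, suppose $U$ is not simple, and let $\varphi:JP\to U$, with $P$ an indecomposable projective. If $JP$ is projective, lift $\varphi$ to $I$ and extend to $P$. If $JP$ is simple, extend $\varphi$ to a map from $P$ to the uniserial module $E(U)$. Its image has length at most two, so it lies in $U$.

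Finally, consider maps $X\to I\to Y$, where $X$ and $Y$ are $\Lambda/W$-modules and $I$ is injective. The image of $X$ lies in $JI$. The image in $Y$ of each indecomposable summand of $I$ is not a nonzero injective, so it is simple or zero. Hence the second map vanishes on $JI$, and the functor is faithful.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
For an arbitrary ring $\Lambda$, the following are equivalent:
\begin{enumerate}
\item the stable category $\St$ is abelian;
\item $\St$ has kernels and is balanced;
\item the injectively stable category $\Cost$ is abelian;
\item the injective envelope of ${}_\Lambda\Lambda$ is projective, and each left ideal is a direct sum of a projective module and a semisimple module;
\item $\Lambda$ is artinian serial, and the radical of each indecomposable projective module is projective or simple.
\end{enumerate}
These conditions are also equivalent to their analogs for right modules. When they hold, $\St$ is equivalent to the category of all modules over $\Lambda/\soc({}_\Lambda\Lambda)$, and this ring is a finite product of complete blocked triangular matrix rings over division rings.
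\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Trivial.
\smallskip

(2) $\Rightarrow$ (4). Apply Theorems~\ref{kernels} and~\ref{balanced}.
\smallskip

(3) $\Rightarrow$ (4). Proposition~\ref{costable} and Theorem~\ref{kernels} give (H), and Theorem~\ref{normal} shows that $E(\Lambda)$ is projective.
\smallskip

(4) $\Rightarrow$ (5). This is Proposition~\ref{structure}.
\smallskip

(5) $\Rightarrow$ (1) and (5) $\Rightarrow$ (3). Apply Proposition~\ref{equivalence}.
\smallskip

The left-right symmetry follows from Lemma~\ref{symmetric}. By Proposition~\ref{equivalence}, $\St$ is the module category of $\Gamma=\Lambda/\soc({}_\Lambda\Lambda)$, which is left hereditary and artinian serial. So $\Gamma$ satisfies (5), and hence (4). A left hereditary ring whose injective envelope is projective has the stated form by~\cite[Theorem 3.2]{CR}.
\end{proof}

For a left hereditary ring, the condition on left ideals in (4) holds automatically, and the equivalence of (1) and (4) is~\cite[Theorem 9.5]{MZ}.

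\begin{corollary}
\begin{enumerate}
\item[(a)] The stable category of a commutative ring is abelian if and only if the ring is a finite product of local rings of length at most two.
\item[(b)] Let $k$ be a field, $Q$ a finite connected quiver, and $I$ an admissible ideal of $kQ$. The stable category of $kQ/I$ is abelian if and only if $Q$ is a linearly oriented line or an oriented cycle, and $I$ is generated by paths of length two.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) A commutative artinian ring is a finite product of local rings, and the maximal ideal of an artinian local ring is projective only if it is zero. Now use condition (5).

(b) The algebra $kQ/I$ is serial exactly when $Q$ has one of the two stated shapes, and then $I$ is generated by paths. Now use Lemma~\ref{symmetric}.
\end{proof}

\begin{example}
Neither half of condition (2) can be dropped. The stable category of $\mathbb Z$ has kernels, but is not balanced by Theorem~\ref{balanced}. The stable category of $k[x]/(x^3)$ is normal by Theorem~\ref{normal}, and hence balanced. It does not have kernels, since the ideal $(x)$ violates (H).
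\end{example}

\begin{thebibliography}{99}

\bibitem{AF} F. W. Anderson and K. R. Fuller, \emph{Rings and categories of modules}, 2nd ed., Graduate Texts in Math. 13, Springer, 1992.

\bibitem{AR} M. Auslander and I. Reiten, \emph{Stable equivalence of Artin algebras}, Lecture Notes in Math. 353, Springer, 1973, 8--71.

\bibitem{C1} S. U. Chase, \emph{Direct products of modules}, Trans. Amer. Math. Soc. 97 (1960), 457--473.

\bibitem{C2} S. U. Chase, \emph{On direct sums and products of modules}, Pacific J. Math. 12 (1962), 847--854.

\bibitem{CR} R. R. Colby and E. A. Rutter, Jr., \emph{Generalizations of QF-3 algebras}, Trans. Amer. Math. Soc. 153 (1971), 371--386.

\bibitem{EG} D. Eisenbud and P. Griffith, \emph{The structure of serial rings}, Pacific J. Math. 36 (1971), 109--121.

\bibitem{F} K. R. Fuller, \emph{On indecomposable injectives over artinian rings}, Pacific J. Math. 29 (1969), 115--135.

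\bibitem{L} T. Y. Lam, \emph{Lectures on modules and rings}, Graduate Texts in Math. 189, Springer, 1999.

\bibitem{M} S. Mac Lane, \emph{Categories for the working mathematician}, 2nd ed., Graduate Texts in Math. 5, Springer, 1998.

\bibitem{MV} R. Mart\'{\i}nez-Villa, \emph{Algebras stably equivalent to $l$-hereditary}, Lecture Notes in Math. 832, Springer, 1980, 396--431.

\bibitem{MZ} A. Martsinkovsky and D. Zangurashvili, \emph{The stable category of a left hereditary ring}, J. Pure Appl. Algebra 219 (2015), 4061--4089; arXiv:1408.2904.

\bibitem{NS} P. Nicol\'as and M. Saor\'{\i}n, \emph{Balance in stable categories}, arXiv:math/0610122.

\bibitem{O} B. L. Osofsky, \emph{Rings all of whose finitely generated modules are injective}, Pacific J. Math. 14 (1964), 645--650.

\bibitem{Z1} D. Zangurashvili, \emph{Cokernels in the stable category of a left hereditary ring}, arXiv:2110.10559.

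\bibitem{Z2} D. Zangurashvili, \emph{On stable-projective and injective-costable decompositions of modules}, arXiv:2302.11202.

\bibitem{Z3} D. Zangurashvili, \emph{Hereditary QF-$3^{+}$ rings}, arXiv:2608.25119.

\end{thebibliography}
\end{document}
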